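# Threshold Voltage, Lifetime and Current Noise in the Percolative Model of Soft Breakdown

Claude

*Autonomous unpublished manuscript*

## Abstract

Soft breakdown is studied analytically in the $N\times N$ resistor network of Pennetta, Reggiani and Trefán, with its full Joule feedback. The threshold voltage is proved to grow linearly with $N$, up to a power of a logarithm, and the exponential growth rate of the low-bias lifetime is found exactly. Up to a logarithmic factor below threshold, the conductance noise is to leading order a sum of Lorentzians whose weights and widths do not depend on the voltage. In the same range the current has a non-Gaussian upper tail, however large the network is.

## 1. Introduction and model

An ultrathin oxide under voltage stress develops a strongly fluctuating, non-Gaussian leakage current before it fails [1,2]. Pennetta, Reggiani and Trefán [3] described this by a network in which Joule heating both creates and heals short circuits. Their simulations at $N=75$ showed a threshold voltage, Lorentzian spectra, excess noise and a non-Gaussian tail. Work on the companion model with open-circuit defects added empirical scaling laws and a mean-field estimate [4]. It also indicated that, away from criticality, the non-Gaussianity fades with increasing size [5].

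The closest analytical results concern frozen disorder. They include the logarithmic size effect due to the largest defect [6] and fluctuation theorems for resistances bounded away from zero and infinity [7]. They also include gradient bounds on percolation clusters [8] and homogenization with perfectly conducting inclusions [9]. To our knowledge, no theorem covers the feedback of [3], in which every defect changes the transition probabilities of all the others. Here we control this feedback and derive the threshold, the lifetime and the noise.

The film is the grid $\{0,\dots,N\}\times\{1,\dots,N\}$, which has fewer than $2N^2$ edges. Columns $0$ and $N$ are the electrodes; edges inside them carry no voltage and are kept for convenience. A configuration $\omega$ is the set of shorted edges. The other edges are intact and have resistance $r_0$. We say that $\omega$ *crosses* if it joins the electrodes.

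Suppose that $\omega$ does not cross and a voltage $V$ is applied. In units of $V/N$, the potential $u$ equals $0$ and $N$ on the electrodes, is constant along shorts, and minimizes $\sum(\nabla u)^2$. With $F_\omega=\nabla u$, the current is $gV/r_0$, where
$$g(\omega)=N^{-2}\sum_eF_\omega(e)^2,\qquad 1\le g\le 2N^2.\tag{1}$$
We put $g=0$ on crossing configurations. The heating law of [3] reads
$$T_e=T_0\Big[1+\varepsilon\sum_fh_{ef}F_\omega(f)^2\Big],\qquad \varepsilon=\frac{AV^2}{r_0T_0N^2}.\tag{2}$$
Here $T_0$ is the substrate temperature and $A$ the heat coupling. The weight $h_{ee}$ is $1/4$, and the remaining $3/4$ is shared equally by the edges adjacent to $e$.

Let $W_D(T)=e^{-E_D/K_BT}$ and $W_R(T)=e^{-E_R/K_BT}$, and let $U_{e,n}$ be independent uniform variables on $[0,1]$. (i) The evolution starts from $\omega_0=\emptyset$. (ii) In an odd sweep $n$, an intact edge is shorted if $U_{e,n}\le W_D(T_e)$. (iii) In an even sweep, a shorted edge recovers if $U_{e,n}\le W_R(T_e)$. Temperatures are recomputed after each sweep.

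The lifetime $\tau$ is the first $n$ for which $\omega_n$ crosses. We write $g_n=g(\omega_n)$ for $n<\tau$ and $g_n=0$ afterwards. Set
$$a=W_D(T_0),\quad b=W_R(T_0),\quad \lambda=(1-a)(1-b),\quad p_*=\frac a{1-\lambda}.$$
Thus $p_*$ is the stationary zero-bias defect density after a generation sweep. We assume only that the unstressed film insulates, that is, $p_*<1/2$. This implies $a<b$. The energies in [3] give $p_*\approx0.09$.

## 2. Results and discussion

Constants depend only on $a$ and $b$, and $c,C$ may change from line to line. For an observation time of $t\ge1$ sweeps, put $\Lambda=\ln(Nt)$.

**Theorem 1 (threshold).** *There is $\gamma<\infty$ such that, for large $N$ and $\Lambda\le N^{1/\gamma}$:*

*(a) if $\varepsilon\le\Lambda^{-\gamma}$, then $\mathbf P(\tau\le t)\le(Nt)^{-19}$;*

*(b) if $\varepsilon\ge8E_D/K_BT_0$, then $\mathbf P(\tau=1)\ge1-e^{-cN}$.*

Every generation sweep shorts a whole row with probability at least $a^N$, so a threshold must refer to an observation time. Let $V_b$ be the lowest voltage with $\mathbf P(\tau\le t)\ge1/2$. Then
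$$\frac{N}{[\ln(Nt)]^{\gamma/2}}\sqrt{\frac{r_0T_0}A}\ \le\ V_b\ \le\ N\sqrt{\frac{8r_0E_D}{AK_B}}.\tag{3}$$
The square-root dependence on $r_0$ seen in [3] is already implicit in Eq. (2). The content of Eq. (3) is the dependence on size and time.

At lower bias the lifetime can be found precisely. Let $\varphi(p)=-\lim n^{-1}\ln\mathbf P_p(0\leftrightarrow(n,0))$ be the inverse correlation length of bond percolation.

**Theorem 2 (lifetime).** *If $AV^2/r_0T_0=o(N/\ln^3N)$, then $N^{-1}\ln\tau\to\varphi(p_*)$ in probability.*

For the fluctuations we sample the current after the generation sweeps.

**Theorem 3 (noise).** *Assume the conditions of Theorem 1(a), with $\gamma$ large enough. Let $n$ be odd and $\Lambda^2\le n\le n+2s\le t$.*

*(a) There are weights $w_k\ge0$, depending only on $N$ and $p_*$, such that*
$$\Big|\operatorname{Cov}(g_n,g_{n+2s})-\sum_{k\ge1}w_k\lambda^{ks}\Big|\le\frac1{\Lambda N^2},\qquad \frac{p_*}{2N^2}\le w_1\le\sum_kw_k\le\frac{\Lambda^\gamma}{N^2}.\tag{4}$$

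*(b) For $2\le z\le N\Lambda^{-\gamma}$,*
$$\mathbf P\big(g_n-\mathbf Eg_n\ge z\sqrt{\operatorname{Var}g_n}\big)\ge\exp\big(-\Lambda^\gamma\sqrt{Nz}\big).$$

Each term in Eq. (4) is the covariance of a Lorentzian line with corner rate $k|\ln\lambda|$. This explains, in the range covered, the voltage-independent correlation time of [3]. It also shows that the current variance is proportional to $V^2$ to leading order. Super-quadratic noise can therefore occur only within a logarithmic factor of $V_b$.

For $t$ polynomial in $N$, the bound in (b) exceeds the Gaussian tail once $z$ exceeds $N^{1/3}$ times a power of $\ln N$. The fading reported in [5] can thus hold only in the central part of the distribution.

### 2.1 A bound on the local field

A *field* is a function on edges, oriented along the axes. Isolated vertices count as clusters of $\omega$, and a function is *admissible* if it is constant on each cluster. Let $\Pi_\omega$ be the orthogonal projection onto gradients of admissible functions that vanish on the electrodes. Minimality gives $\Pi_\omega F_\omega=0$. Hence, for non-crossing $\omega\subset\omega'$,
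$$g(\omega')-g(\omega)=N^{-2}\|F_{\omega'}-F_\omega\|_2^2.\tag{5}$$
Adding one short imposes one linear constraint, so
$$F_{\omega\cup e}-F_\omega=-\frac{F_\omega(e)}{\rho_e}\Pi_\omega1_e,\qquad \rho_e=\langle1_e,\Pi_\omega1_e\rangle,\tag{6}$$
read as zero if $\rho_e=0$. If all clusters have diameter less than $k$, testing with the indicator of a cluster shows that $\rho_e=0$ or $ck^{-2}\le\rho_e\le1$.

Call $\omega$ *tame* if its clusters have diameter less than $C_0\Lambda$ and $\|\Pi_\omega Y\|_\infty\le\Lambda^\kappa\|Y\|_\infty$ for every field $Y$. Let $\bar p=(p_*+1/2)/2$.

**Proposition 4.** *There are $C_0$ and $\kappa$ with the following property. Let $N$ be large and $\ln N\le\Lambda\le N^{1/\kappa}$. Let $\omega^-\subset\omega^+$ be a random pair, independent and identically distributed over the edges, with*
$$\mathbf P(e\in\omega^+)\le\bar p,\qquad \mathbf P(e\in\omega^+\setminus\omega^-)\le\Lambda^{-\kappa}.$$
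*Then, with probability at least $1-e^{-20\Lambda}$, every $\omega$ with $\omega^-\subset\omega\subset\omega^+$ is tame.*

The bound holds up to the boundary and for all intermediate configurations at once, including those selected by the field itself. Deriving regularity from homogenization goes back to Avellaneda and Lin [10]; see also [8]. Step 2 below follows the variance method of [11], and Step 4 uses the div-curl argument of Murat and Tartar [12].

*Proof.* Write $\|\cdot\|_Q$ for the root mean square over $Q$. With distances in the maximum norm, let $B_R=\{|x|\le R\}$ and $\mathcal A_R=\{R\le|x|\le2R\}$.

**Step 1: an energy inequality.** Kesten [13, Prop. 5.8] proved the following for independent shorts of density at most $\bar p<1/2$. For some $\mu>0$, the probability that there is a self-avoiding path from a given vertex with at least $n$ edges, but fewer than $3\mu n$ intact ones, is at most $Ce^{-cn}$.

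Call a configuration on $\mathbb Z^2$ *$k$-regular* if every path whose ends are at distance at least $k$ contains at least $\mu k$ distinct intact edges. Its clusters then have diameter less than $k$. For $R\ge k$, every path across $\mathcal A_R$ contains at least $\mu R/2$ intact edges.

Let $\ell(x)$ be the least number of intact edges on a path from $B_R$ to $x$. Then $\psi=(1-2\ell/\mu R)_+$ is admissible, equals $1$ on $B_R$, vanishes for $|x|\ge2R$, and has $|\nabla\psi|\le C/R$. Suppose that $v$ is admissible and
$$\langle\nabla v-Y,\nabla w\rangle=0\quad\text{for all finitely supported admissible }w.\tag{7}$$
Take $w=\psi^2\tilde v$, where $\tilde v=v-v_0$ and $v_0$ is any constant. This gives
$$\|\nabla(\psi\tilde v)\|_2^2=\sum_{\text{edges }xy}\tilde v_x\tilde v_y(\psi_x-\psi_y)^2+\langle Y,\nabla(\psi^2\tilde v)\rangle.$$
By Young's inequality,
$$\|\nabla v\|_{B_R}\le\frac CR\|v-v_0\|_{\mathcal A_R}+C\|Y\|_\infty.\tag{8}$$

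We also need the currents inside the shorts. For a field $X$, let $H_\omega X$ be the field supported on $\omega$, of least norm on each cluster, that makes $\operatorname{div}(X+H_\omega X)$ constant on each cluster. The map $H_\omega$ is linear. Routing along a spanning tree bounds the $\ell^2$ norm of $H_\omega X$ on a cluster by $Ck^2$ times that of $X$ on the edges touching it. If $X$ has no net flux out of any cluster, then $X+H_\omega X$ is divergence free.

**Step 2: a periodic cell.** Let $\eta$ consist of independent shorts of density $p\le\bar p$ on a torus of large side $L$. Put $k=\lceil\ln^2L\rceil$. In this step, $\lesssim$ hides powers of $\ln L$. The periodic extension of $\eta$ is $k$-regular except with probability $CL^2e^{-ck}$.

If it is regular, let $F^i=\mathbf e_i+\nabla\chi^i$, with $\chi^i$ periodic, be the field of least norm of this form that vanishes on $\eta$. Let $G^i=F^i+H_\eta F^i$, which is divergence free. If it is not regular, put $F^i=G^i=0$. Freezing $x_i$ on each cluster gives a competitor, so the root mean square of $F^i$ is at most $Ck$.

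With $\hat X(q)=L^{-2}\sum_xX(x)e^{-2\pi\mathrm iq\cdot x/L}$ and $|q|\le L/2$, define
$$[X]^2=\sum_q\frac{|\hat X(q)|^2}{1+|q|^2}.$$
We claim that there are a constant $\alpha>0$ and a number $\sigma=\sigma(p,L)\ge1/2$ such that
$$\mathbf E\big([F^i-\mathbf e_i]^2+[G^i-\sigma\mathbf e_i]^2\big)\le CL^{-\alpha}.\tag{9}$$

By translation invariance the mean fields are constant, and $\mathbf EF^i=\mathbf P(\text{regular})\,\mathbf e_i$. Also $\langle G^i,\mathbf e_j\rangle=\langle G^i,F^j\rangle=\langle F^i,F^j\rangle$. Lattice symmetry and Jensen's inequality therefore give $\mathbf EG^i=\sigma\mathbf e_i$ with $\sigma\ge\mathbf P(\text{regular})$. It remains to bound the variances, and we drop the index on $F,G,\chi$.

The function $x_i+\chi$ satisfies (7) with $Y=0$. Let $\mathcal E(R)$ be its energy on the edges touching $B_{R-1}$. Equation (8) and the Poincaré inequality on $\mathcal A_R$ give $\mathcal E(R)\le C(\mathcal E(3R)-\mathcal E(R))$, that is, $\mathcal E(R)\le\frac C{C+1}\mathcal E(3R)$. Iterating from $R=k$ to $R\approx L$, about any centre, gives
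$$\|F\|_\infty^2\lesssim L^{2-2\alpha}$$
for some $\alpha\in(0,1)$.

Let $Z$ be a deterministic field with $|Z|\le L^{-2}$. Suppose that $e\notin\eta$ and that $\eta'=\eta\cup e$ is regular, so that $\eta$ is regular too. Put $\tilde Z=Z+H_\eta^*Z$. Equation (6), with the periodic projection, gives
$$\langle G'-G,Z\rangle=-\frac{F(e)}{\rho_e}(\Pi_\eta\tilde Z)(e)+\langle(H_{\eta'}-H_\eta)F',Z\rangle.$$
The squares of the first term, summed over $e$, are $\lesssim\|F\|_\infty^2\|\tilde Z\|_2^2\lesssim L^{-2\alpha}$. The second term involves only the cluster of $e$, so it is $\lesssim L^{-1-\alpha}$. Its squares obey the same total bound.

For any function $X$ of $\eta$, the Efron–Stein inequality reads
$$\operatorname{Var}X\le p\sum_e\mathbf E\big[1_{e\notin\eta}|X(\eta\cup e)-X(\eta)|^2\big].$$
For $X=\langle G,Z\rangle$, irregular $\eta\cup e$ contribute $\lesssim L^4e^{-ck}$. Hence every Fourier coefficient of $G$ has variance $\lesssim L^{-2\alpha}$. The same holds for $F$, on omitting $H$. Since $\sum_q(1+|q|^2)^{-1}\le C\ln L$, Eq. (9) follows.

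**Step 3: the good event.** Reflect the sample in the electrodes and in the lines $x_2=1/2$ and $x_2=N+1/2$, leaving intact the edges that cross these two lines. This extends every configuration to $\mathbb Z^2$ with period $2N$.

Now take $k=C_0\Lambda$. A path of extent $k$ folds onto a path of extent at least $k/3$ in the sample. For large $C_0$, Kesten's bound shows that the extended $\omega^+$ is $k$-regular except with probability $e^{-21\Lambda}$. Regularity passes to every $\omega\subset\omega^+$.

Choose
$$L=\lceil\Lambda^{9/\alpha}\rceil,\qquad r=L\lceil\Lambda^{10}\rceil,\qquad \kappa=14+9/\alpha,$$
so that $r\le N$. The cell $Q_z$ consists of the vertices $z+[0,L)^2$ and the edges leaving them in the positive directions. If it lies in one copy of the sample, regard $\omega^-$ on it as a torus configuration and define
$$\zeta(z)^2=\min\Big\{1,\sum_i\big([F^i-\mathbf e_i]^2+[G^i-\sigma\mathbf e_i]^2+\|F^i1_{\omega^+\setminus\omega^-}\|_{Q_z}^2\big)\Big\}.$$
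Given $\omega^-$, each edge outside it lies in $\omega^+$ with probability at most $2\Lambda^{-\kappa}$. With (9), this gives $\mathbf E\zeta^2\le C\Lambda^{-9}$. For all other cells put $\zeta=1$.

Let $S_r$ denote averaging over an $r\times r$ square. In such a square, the cells of the second kind form a fraction at most $CL/r$. The rest split into at most $CL^2$ families of independent cells, each with at most $(r/L)^2$ members. By Hoeffding's inequality, the sum of $\zeta^2$ over a family exceeds its mean by $\Lambda^{-9}(r/L)^2$ with probability at most $e^{-2\Lambda^2}$. By a union bound, except with probability $e^{-21\Lambda}$,
$$S_r(\zeta^2)\le\Lambda^{-8}\quad\text{everywhere.}\tag{10}$$

**Step 4: the deterministic estimate.** Assume regularity and (10). Take any $\omega$ between $\omega^-$ and $\omega^+$ and any $Y$ with $\|Y\|_\infty\le1$. We may suppose $Y=0$ inside the electrodes. Write $\Pi_\omega Y=\nabla v$.

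Extend $v$ oddly across the electrodes and evenly across the other two mirrors, and extend $Y$ in the same way as $\nabla v$. Periodizing and symmetrizing a test function shows that (7) holds. Therefore $J=(1+H_\omega)(\nabla v-Y)$ is periodic and divergence free. Moreover
$$\|J\|_{Q_z}\le C\Lambda^2(m(z)+1),\qquad m(z)=\|\nabla v\|_{z+B_{2L}}.$$

Fix a weight $\theta\ge0$ of total mass one, supported in the middle half of $Q_0$, with $|\nabla^j\theta|\le CL^{-2-j}$ for $j\le2$. Write $(\theta*X)(z)=\sum_x\theta(x-z)X(x)$ and $f=\theta*(\nabla v-J/\sigma)$. We claim that
$$|f(z)|\le C\Lambda^2\big(\zeta(z)m(z)+1\big).\tag{11}$$

If $\zeta(z)=1$, this is immediate. Otherwise the cell is regular. Checking separately the edges in $\omega^-$, in $\omega\setminus\omega^-$ and outside $\omega$, we find
$$JF^i-G^i\nabla v=JF^i1_{\omega\setminus\omega^-}-YF^i1_{\omega^c}.$$
Sum this identity against $\theta$, translated to $Q_z$. The right side is at most $C\zeta\|J\|_{Q_z}+C\Lambda$ in modulus.

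On the left, replacing $F^i$ by $\mathbf e_i$ costs $\sum\theta J\cdot\nabla\chi^i$. Since $J$ is divergence free, summation by parts moves the gradient onto $\theta$. Taking $\chi^i$ of mean zero, the cost is at most $CL^{-1}\|\chi^i\|_{Q_z}\|J\|_{Q_z}\le C\zeta\|J\|_{Q_z}$.

Replacing $G^i$ by $\sigma\mathbf e_i$ costs $\sum\theta X\cdot\nabla v$, where $X=G^i-\sigma\mathbf e_i$ is divergence free. By summation by parts this equals $-L^{-2}\langle X,\Phi\rangle$, with
$$\Phi_j(x)=L^2\big(v(x+\mathbf e_j)-v_0\big)\nabla_j\theta(x).$$
Take $v_0$ to be the cell average of $v$. The Poincaré inequality gives $\|\Phi\|_{Q_z}+L\|\nabla\Phi\|_{Q_z}\le Cm(z)$. By Parseval's identity the cost is at most $C[X]m(z)\le C\zeta m(z)$. Dividing by $\sigma\ge1/2$ proves (11).

Let $P$ be the projection onto periodic gradients on the perfect torus of side $2N$. We have $P=\int_0^\infty\nabla e^{-s\nabla^*\nabla}\nabla^*\,ds$. By the usual random walk estimates, the integrand has $\ell^\infty$ operator norm at most $C/(1+s)$ and is exponentially small beyond $s=N^3$. Thus $\|P\|_{\infty\to\infty}\le C\ln N$.

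Put $\bar v=S_r(\theta*v)$. Since $J$ is divergence free, $\nabla\bar v=PS_rf$. Let $R=Kr$, with $K$ a large constant, and let $M=\max_z\|\nabla v\|_{z+B_R}$. Then $S_r(m^2)\le CK^2M^2$. By (10), (11) and the Cauchy–Schwarz inequality,
$$\|\nabla\bar v\|_\infty\le C\Lambda^3(\Lambda^{-4}KM+1).$$
The function $\bar v$ averages translates of $v$ by at most $Cr$, so $\|v-\bar v\|_{z+B_{2R}}\le CrM$. Equation (8) now gives
$$M\le C\Lambda^3+\frac{CK}\Lambda M+\frac CKM,$$
with $C$ independent of $K$. Choosing first $K$ and then $N$ large, we obtain $M\le C\Lambda^3$. Hence $\|\nabla v\|_\infty\le CRM\le\Lambda^\kappa$. ∎

### 2.2 Proof of Theorem 1

For tame $\omega$, freeze $x_1$ on each cluster, using the electrode value on clusters that touch an electrode. This gives a trial field $F_0$ with $|F_0|\le C\Lambda$. Since $F_\omega=(1-\Pi_\omega)F_0$,
$$\|F_\omega\|_\infty\le\Lambda^C.\tag{12}$$

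By the *$(a',b')$ chain* we mean the process driven by the same $U_{e,n}$, with constant generation probability $a'$ and recovery probability $b'$. Its edges are independent. Let $\omega_n^+$ be the $(a+\Delta,b)$ chain and $\omega_n^-$ the $(a,b+\Delta)$ chain, both started empty. A sweep creates a discrepancy at $e$ with probability at most $\Delta$, and a recovery sweep removes one with probability $b$. Hence
$$\mathbf P(e\in\omega_n^+\setminus\omega_n^-)\le2\Delta/b.\tag{13}$$

Take $\Delta=b\Lambda^{-\kappa}/2$. For large $N$, the density of $\omega_n^+$ is at most $\bar p$. Let $\mathcal G$ be the event that the conclusion of Proposition 4 holds for all $n\le t$. Then $\mathbf P(\mathcal G^c)\le e^{-19\Lambda}$.

On $\mathcal G$, suppose that $\omega_n^-\subset\omega_n\subset\omega_n^+$. Then $\omega_n$ is tame, and (12) gives $0\le T_e/T_0-1\le\varepsilon\Lambda^C$. The functions $W_D,W_R$ are increasing and Lipschitz. For large $\gamma$ their values therefore lie in $[a,a+\Delta]$ and $[b,b+\Delta]$, and the inclusions persist at time $n+1$. By induction, $\omega_n$ is tame, and so does not cross, for all $n\le t$. This proves (a).

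In case (b), every edge outside the electrodes initially has $T_e\ge\varepsilon T_0/4\ge2E_D/K_B$. The first sweep thus dominates bond percolation of density $e^{-1/2}>1/2$, which crosses with probability at least $1-e^{-cN}$ [14]. ∎

### 2.3 Proof of Theorem 2

On $(0,1/2)$ the function $\varphi$ is positive and continuous, and $\mathbf P_p(0\leftrightarrow\partial B_n)\le Cne^{-n\varphi(p)}$ [14, Sec. 6.2]. Independent shorts of density $p$ therefore cross with probability $e^{-N\varphi(p)+o(N)}$. The upper bound is a union bound. For the lower bound, chain connections of fixed large length along the middle row, using the Harris inequality.

Let $d(\omega)$ be the least number of intact edges on a path between the electrodes. Using the corresponding distance from the left electrode, truncated at $d$ and rescaled, as a trial potential gives
$$g\le2N^2/d^2.\tag{14}$$
Also, for any product measure that shorts each edge with probability at least $a$,
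$$\mathbf P(d\le j)\le(2N^2/a)^j\,\mathbf P(d=0).\tag{15}$$
Indeed, there are at most $(2N^2)^j$ sets $S$ with $|S|\le j$, and each satisfies $\mathbf P(d=0)\ge a^j\mathbf P(\omega\cup S\text{ crosses})$.

By hypothesis we can choose integers $h=o(N/\ln N)$ with $\varepsilon N^4=o(h^3)$. Fix a small $\Delta$ and a large integer $m$. Call an edge *hot* if $W_D>a+\Delta$ or $W_R>b+\Delta$. When $d>h$, Eqs. (2) and (14) give
$$\sum_e(T_e/T_0-1)\le C\varepsilon N^4/h^2=o(h).$$
So, while $d>h$, at most $h$ edges are ever hot during $2m$ consecutive sweeps.

*Lower bound.* Suppose that $d(\omega_n)\le h$ for the first time at $n$, which must be odd. Let $\eta^+$ be the $(a+\Delta,b)$ chain at time $n$, started fully shorted at time $n-2m$, or empty at time $0$ if $n\le2m$. It contains $\omega_n$ apart from at most $h$ edges, so $d(\eta^+)\le2h$. Its density is at most a number $p^+$ that tends to $p_*$ as $\Delta\to0$ and $m\to\infty$. By (15),
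$$\mathbf P(\tau\le t)\le t\,e^{-N\varphi(p^+)+o(N)}.$$

*Upper bound.* Divide time into blocks of $2m$ sweeps, and condition on any surviving state at the start of a block. Run the $(a,b+\Delta)$ chain from the empty state up to the last odd sweep of the block. Its density $p^-$ tends to $p_*$ in the same limit.

If this chain crosses, then $\tau\ge n$ and $d(\omega_n)\le h$ at some odd $n$ in the block. For if this has not happened before the last odd sweep, the true configuration then contains the chain apart from at most $h$ edges. Given the past, an odd sweep produces a product measure to which (15) applies. So the conditional probability of breakdown in each block is at least $e^{-N\varphi(p^-)-o(N)}$. Continuity of $\varphi$ completes the proof. ∎

Equation (14) also shows why we make no numerical comparison with [3]. The printed values $A=5\times10^7$ K/W, $r_0=10^7\ \Omega$ and $V=0.9$ V limit the heating of any edge to $AV^2/r_0=4.05$ K. The defects are then dominated by percolation of density $0.1$. At $N=75$, a thousandfold rise of the current requires $d\le3$. The probability of this per sweep is at most $75\sum_{n\ge75}3^{n-1}\binom n3(0.1)^{n-3}<10^{-29}$. Since failure is reported after a few thousand steps, one of the printed values is presumably a misprint.

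### 2.4 Proof of Theorem 3

**Response to a change of defects.** For tame $\omega$ and $\omega'$, with fields $F$ and $F'$, we claim that
$$\|F-F'\|_1\le\Lambda^C|\omega\triangle\omega'|,\qquad |g(\omega)-g(\omega')|\le\Lambda^CN^{-2}|\omega\triangle\omega'|.\tag{16}$$

Let $w$ vanish on the electrodes. Freezing it on each cluster of $\omega$, as in Sec. 2.2, gives an admissible $\tilde w$ with
$$\|\nabla w-\nabla\tilde w\|_1\le C\Lambda^2\sum_{e\in\omega}|\nabla w(e)|.$$
Apply this to $\nabla w=F'-F$, which vanishes on $\omega\cap\omega'$. By symmetry, $\Pi_\omega$ has norm at most $\Lambda^\kappa$ on $\ell^1$ too. So $(1-\Pi_\omega)(F'-F)=(1-\Pi_\omega)(\nabla w-\nabla\tilde w)$ obeys the required bound.

The remaining part of $F'-F$ is $\Pi_\omega F'$. Given $\|Y\|_\infty\le1$, write $\Pi_\omega Y=\nabla w$, and now freeze $w$ on the clusters of $\omega'$. Then
$$|\langle\Pi_\omega F',Y\rangle|=|\langle F',\nabla w-\nabla\tilde w\rangle|\le\Lambda^C|\omega'\setminus\omega|.$$
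This proves the first bound in (16), and the second follows from (12).

Next put $\delta_e(\omega)=g(\omega\cup e)-g(\omega)=N^{-2}F(e)^2/\rho_e$. Then
$$0\le\delta_e\le\Lambda^CN^{-2},\qquad \sum_e|\delta_e(\omega)-\delta_e(\omega')|\le\Lambda^CN^{-2}|\omega\triangle\omega'|.\tag{17}$$
The first bound handles the edges within distance $2C_0\Lambda$ of $\omega\triangle\omega'$. At any other edge, $\rho_e$ and $\rho'_e$ are both zero or both at least $c\Lambda^{-2}$. For these edges use (16) together with $\sum_e|\rho_e-\rho'_e|\le|\omega\triangle\omega'|$. The last inequality holds because $\Pi_\omega-\Pi_{\omega\cup\omega'}$ and $\Pi_{\omega'}-\Pi_{\omega\cup\omega'}$ are projections whose ranks add up to at most $|\omega\triangle\omega'|$.

**Comparison with zero bias.** Let $\eta_n$ be the $(a,b)$ chain started empty. It is tame on $\mathcal G$. Put $\beta=\varepsilon\Lambda^C$ with $C$ large. None of the exponents $C$ depends on $\gamma$, so increasing $\gamma$ makes $\beta$ smaller than any prescribed power of $1/\Lambda$. We show that
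$$\operatorname{Var}\big(g_n-g(\eta_n)\big)\le\Lambda^C\sqrt\beta\,N^{-2}+e^{-12\Lambda}.\tag{18}$$

Resample one variable $U_{e,m}$ with $m\le n$, and mark the resulting processes by primes. Let $\Xi_{e,m}$ be the change in $g_n-g(\eta_n)$. By the Efron–Stein inequality, the variance is at most $\frac12\sum_{e,m}\mathbf E\,\Xi_{e,m}^2$. The complement of $\mathcal G\cap\mathcal G'$ contributes at most $e^{-12\Lambda}$, and we discard it.

Let $D_j=|\omega_j\triangle\omega'_j|$, and let $D_j^\circ$ count the discrepancies other than $e$. Thus $D_m\le1$ and $D_m^\circ=0$. An existing discrepancy survives a sweep with probability at most $1-a$. If both copies are tame, (2), (12) and (16) bound the expected number of new discrepancies by $\beta D_j$.

Put $q=1-a/2$. Given the past, $D_{j+1}$ and $D_{j+1}^\circ$ are sums of independent indicators, with means at most $qD_j$ and $qD_j^\circ+\beta$. Such a sum with mean $y$ has second moment at most $y^2+y$. Iterating on the event that both copies have been tame so far gives
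$$\mathbf ED_n^2\le Cq^{n-m},\qquad \mathbf E(D_n^\circ)^2\le C\beta.$$
The chains $\eta_n$ and $\eta'_n$ can differ only at $e$, and do so with probability at most $q^{n-m}$. By (16),
$$\sum_e\mathbf E\,\Xi_{e,m}^2\le\Lambda^CN^{-2}q^{n-m}.$$

The same sum is also at most $\Lambda^CN^{-2}\beta$, as the following three cases show.

1. If $D_n^\circ\ge1$, then $|\Xi_{e,m}|\le\Lambda^CN^{-2}D_n^\circ$.
2. Suppose that $D_n^\circ=0$ and that $e$ lies in $\omega_n\triangle\eta_n$ or in $\omega'_n\triangle\eta'_n$. Then $|\Xi_{e,m}|\le\Lambda^CN^{-2}$. This case has probability at most $C\beta$, by (13) with $\Delta=\beta$.
3. Otherwise $\Xi_{e,m}$ is zero or equals $\pm(\delta_e(\omega_n)-\delta_e(\eta_n))$, evaluated in the copy where $e$ is intact. The copies are exchangeable, so it suffices to treat the unprimed one. Now use (17) and $\mathbf E[1_{\mathcal G}|\omega_n\triangle\eta_n|]\le C\beta N^2$.

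Since $\sum_m\min(q^{n-m},\beta)\le C\sqrt\beta$, Eq. (18) follows. The same resampling applied to $\eta$ alone gives $\operatorname{Var}g(\eta_n)\le\Lambda^CN^{-2}$. For large $\gamma$, the Cauchy–Schwarz inequality shows that the covariances of $g_n$ and of $g(\eta_n)$ differ by at most $1/(2\Lambda N^2)$.

**Part (a).** From time $\Lambda^2$ on, $\eta_n$ agrees with the stationary chain except with probability $CN^2e^{-c\Lambda^2}$, which is negligible. At odd times the stationary chain has density $p_*$, and each edge has autocorrelation $\lambda^s$ over $2s$ sweeps.

Expand $g$ in orthonormal products of centred edge variables, as in [7]. Let $w_k$ be the sum of the squared coefficients of degree $k$. The stationary covariance is then exactly $\sum_kw_k\lambda^{ks}$, and $\sum_kw_k\le\Lambda^CN^{-2}$.

On tame configurations, $\sum_e\delta_e\ge g\ge1$ because $\rho_e\le1$. The other configurations contribute $o(1)$ to the mean of this sum. Therefore
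$$w_1=\frac{p_*}{1-p_*}\sum_e(\mathbf E\delta_e)^2\ge\frac{p_*}{1-p_*}\,\frac{1-o(1)}{2N^2}\ge\frac{p_*}{2N^2}.$$

**Part (b).** We insert a needle-shaped defect, in the spirit of [6]. Put $x=z\sqrt{\operatorname{Var}g_n}$ and $j=\lceil C_1N\sqrt{x\ln N}\rceil$, with $C_1$ a large constant. The bounds just proved give $cz/N\le x\le\Lambda^Cz/N$. Hence $c\sqrt N\le j\le N/4$ for large $\gamma$.

By Chebyshev's inequality, $\mathcal G\cap\{g_n\ge\mathbf Eg_n-x\}$ has probability at least $1/2$. Divide one row into $\lceil N/j\rceil$ segments of at most $j$ edges. The potential rises by at least $j/2$ along one of them. On $\mathcal G$, shorting that segment creates no crossing, because all clusters are small.

The resulting change of potential differs by at least $j/2$ between the two ends of the segment. In the perfect grid with unit resistors, the resistance between any two vertices is at most $C\ln N$. So, by (5), $g$ increases by at least $cj^2/(N^2\ln N)\ge2x$.

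It follows that, for some fixed segment $\Sigma$, the event
$$\{\tau\ge n,\ \ \omega_n\cup\Sigma\text{ does not cross},\ \ g(\omega_n\cup\Sigma)\ge\mathbf Eg_n+x\}$$
has probability at least $1/(2N)$. This event is independent of the variables $U_{e,n}$ with $e\in\Sigma$. With probability at least $a^j$ they are all at most $a$, and then $\Sigma\subset\omega_n$. Hence
$$\mathbf P(g_n\ge\mathbf Eg_n+x)\ge\frac{a^j}{2N}\ge\exp\big(-\Lambda^\gamma\sqrt{Nz}\big).\qquad∎$$

## 3. Conclusions

For the model of [3], with any activation energies for which the unstressed film insulates, we have proved the following.

(i) The threshold voltage is $N\sqrt{r_0T_0/A}$, up to a power of $\ln(Nt)$.

(ii) At low bias the lifetime is $\exp[(\varphi(p_*)+o(1))N]$.

(iii) Up to a logarithmic factor below threshold, the conductance covariance is to leading order that of a fixed sum of Lorentzians.

(iv) Super-quadratic noise is confined to the remaining band of voltages, which supports its use as a failure precursor.

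(v) A non-Gaussian upper tail is present at arbitrarily small bias and arbitrarily large size, so its mere existence does not signal failure.

These statements are asymptotic in $N$, the exponent $\gamma$ is not explicit, and the tail estimate is a lower bound only. Whether the logarithm in Eq. (3) can be removed remains open.
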